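\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}

\title[Sharp bounds for Euclidean minima]{Sharp bounds for the Euclidean minima of abelian fields of odd prime power conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A totally real abelian field of degree $n$, discriminant $D$ and conductor $p^r$, with $p$ an odd prime and $r\ge2$, has Euclidean minimum at most $3^{-n}\sqrt D$. The constant $3$ is best possible. We also find the best constant for imaginary fields, and we obtain smaller constants in large degree. For real fields of prime conductor and fixed degree $n\ge4$, the minimum is $o(\sqrt D)$ for almost all conductors.
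\end{abstract}
\maketitle

\section{Introduction}

Consider a number field $K$ of degree $n$, with ring of integers $\OO_K$. Write $D$ for the absolute value of its discriminant and $\N$ for the absolute value of the norm. The \emph{Euclidean minimum}
\[
M(K)=\sup_{x\in K}\ \inf_{c\in\OO_K}\N(x-c)
\]
measures how well division with remainder works in $\OO_K$; see \cite{Le} for background.

For totally real $K$, Minkowski's conjecture predicts that $M(K)\le 2^{-n}\sqrt D$. Proofs have been published for $n\le10$ (see \cite{Mc,KR}). Bounds for arbitrary signature are given in \cite{B,BBJ,DSS}, and cyclotomic fields and their real subfields are treated in \cite{Len,B,BN}.

The work closest to ours is that of Bayer-Fluckiger and Maciak \cite{BM1}, extended to $p=2$ in \cite{BM2}. For abelian $K$ of conductor $p^r$, with $p$ odd and $r\ge2$, they prove $M(K)\le\omega^n\sqrt D$ with an explicit $\omega\le3^{-2/3}=0.480\ldots$, which tends to $1/(2\sqrt3)=0.288\ldots$ as $p\to\infty$. This gives Minkowski's conjecture for the real fields of the family. We determine the optimal constant.

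\begin{thm}
Let $K$ be a totally real abelian field of conductor $p^r$, with $p$ an odd prime and $r\ge2$. Then
\[
M(K)\le 3^{-n}\sqrt D,
\]
and equality holds exactly for the cubic field of conductor $9$.
\end{thm}

For imaginary fields the optimal bound is $3^{-11n/12}\sqrt D$. We also lower the asymptotic constant $0.288\ldots$ to $0.153$ for real fields and to $0.217$ for imaginary fields, assuming only that $n\to\infty$.

The bounds of \cite{BM1} combine a covering radius with the inequality between the arithmetic and geometric means. For reasons of volume, that method cannot give an asymptotic constant below $(2\pi e)^{-1/2}=0.241\ldots$. Our gain comes from the fact that the representatives of a class modulo $\OO_K$ cannot all have conjugates of equal size. To exploit this, we average $\log\N$ over several representatives.

For the sharp bounds a few explicit representatives suffice. The device of pairing $y+t$ with $y-t$ goes back to Chebotarev \cite[\S24.9]{HW}. For the asymptotic bounds we use a random representative whose conjugates are nearly Gaussian. Here we borrow dithering and convolutional lattices from information theory \cite{Z,SSF}.

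Notation is fixed in \S2 and the results are stated in \S3. The lattices we need are described in \S4. The two averaging methods occupy \S5 and \S6, and \S7 constructs good lattices in cyclotomic towers. The main bounds are proved in \S8. Real fields of prime conductor are the subject of \S9, which ends with the question we leave open.

\section{Notation}

Throughout, $K$ is an abelian field of conductor $q=p^r$, where $p$ is an odd prime. We write $\zeta_m$ for a primitive $m$-th root of unity, and put
\[
\zeta=\zeta_q,\qquad H=\mathrm{Gal}(\Q(\zeta)/K)\subset(\Z/q\Z)^\times,\qquad h=|H|,\qquad \Delta=D^{1/n}.
\]
The integer $h$, called $e$ in \cite{BM1}, divides $p-1$. The field $K$ is real if $h$ is even and imaginary if $h$ is odd. Here $e=2.718\ldots$, and $\gamma$ is Euler's constant. Set
\[
\omega(K)=\Bigl(\frac{M(K)}{\sqrt D}\Bigr)^{1/n},\qquad
\kappa=\begin{cases}e^{-\gamma}/2&\text{if $K$ is real,}\\ e^{-\gamma}&\text{if $K$ is imaginary.}\end{cases}
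\]

\section{Statement of the results}

\begin{theorem}\label{T1}
Assume that $r\ge2$.
\begin{enumerate}
\item[(a)] If $K$ is real, then $\omega(K)\le1/3$, with equality if and only if $K=\Q(\zeta_9+\zeta_9^{-1})$.
\item[(b)] If $K$ is imaginary, then $\omega(K)\le3^{-11/12}=0.365\ldots$, with equality if and only if $K=\Q(\zeta_9)$.
\end{enumerate}
\end{theorem}

The minima of the two extremal fields were already known, see \cite{Da,Le,Lez}.

\begin{theorem}\label{T2}
Let $K$ vary so that $n\to\infty$.
\begin{enumerate}
\item[(a)] If $r\ge2$, or if $r=1$ and $h=o(\sqrt p)$, then $\omega(K)^2\le\kappa/12+o(1)$.
\item[(b)] If $p$ is fixed, then $\omega(K)^2\le\kappa/(2\pi e)+o(1)$.
\end{enumerate}
\end{theorem}

In (a), $\limsup\omega(K)$ is thus less than $0.153$ for real fields and less than $0.217$ for imaginary fields. In (b), the corresponding numbers are $0.129$ and $0.182$.

\begin{theorem}\label{T3}
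Let $K$ be real, of prime conductor $p$.
\begin{enumerate}
\item[(a)] As $n\to\infty$, we have $\omega(K)^2\le1/24+o(1)$, uniformly in $p$.
\item[(b)] Fix $n\ge4$ and $\eps>0$. The primes $p\equiv1\pmod{2n}$ for which the field of degree $n$ and conductor $p$ has $M(K)>\eps\sqrt D$ form a set of density zero.
\end{enumerate}
\end{theorem}

In particular, the hypothesis $r\ge2$ can be dropped from Theorem \ref{T1}(a) once $n$ exceeds an absolute constant.

\section{Lattices attached to the field}

On $K_\R=K\otimes\R$ we use the norm $\|x\|^2=\frac1n\sum_\sigma|\sigma x|^2$, where $\sigma$ runs over the $n$ complex embeddings. It is compatible with inclusions of fields, and $\N(x)\le\|x\|^n$. For a lattice $L$, let $V(L)$ be the square of its covering radius in its real span. This is additive in orthogonal sums.

For $I=a\OO_K$ with $a\in K_\R^\times$, put $M_I(x)=\inf_{y\in x+I}\N(y)$ and $M(I)=\sup_{x\in K_\R}M_I(x)$. Then
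\begin{equation}\label{basic}
\omega(K)^2\le\frac{M(I)^{2/n}}{\N(a)^{2/n}\Delta},\qquad M(I)^{2/n}\le V(I).
\end{equation}
By \cite[Lemmas 6.5 and 6.6]{BM1},
\begin{equation}\label{BM}
\Delta=q\,p^{-\beta},\quad \beta=\frac1{p-1}\Bigl(1+\frac{h-1}{p^{r-1}}\Bigr),\qquad
V(\OO_K)\le V_K:=\frac{q(p+1)+1-h^2}{12p}.
\end{equation}
In particular $V(\Z[\zeta_p])\le(p+1)/12$, and $V_K/\Delta\le\frac{p+1}{12p}\,p^\beta$.

\begin{lemma}\label{split}
For $1\le s\le r$, let $E_s=\Q(\zeta_{p^s})$, $K_s=K\cap E_s$ and $J=(p^{r-s}-1)/h$. Then
\[
\OO_K=\OO_{K_s}\perp T_1(\OO_{E_s})\perp\dots\perp T_J(\OO_{E_s}),
\]
where the $T_j$ are $K_s$-linear maps of the form $T_j(x)=\Tr_{\Q(\zeta)/K}(x\zeta^{b_j})$, and $\|T_jx\|^2=h\|x\|^2$.
\end{lemma}

\begin{proof}
The ring $\Z[\zeta]$ is the orthogonal sum of the modules $\OO_{E_s}\zeta^b$, for $b$ modulo $p^{r-s}$. The group $H$ permutes them, and it acts freely on those with $b\ne0$. Take $H$-invariants.
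\end{proof}

For $p=3$ a fractional ideal does better than $\OO_K$. Put $\eta_i=\zeta_9^i+\zeta_9^{-i}$ and $\varpi=1+\eta_1$. In any field $K$ containing $\varpi$ we have $\N(\varpi)=3^{n/3}$.

\begin{lemma}\label{three}
Let $p=3$, $r\ge2$ and $I=\varpi^{-1}\OO_K$. If $K$ is imaginary, then $V(I)=n/18$. If $K$ is real, then $I=\Z\perp L$ with $V(L)=(n-1)/9$.
\end{lemma}

\begin{proof}
Up to a unit, $\varpi$ equals $(1-\zeta_3)/(1-\zeta_9)$. In the orthonormal $\Z[\zeta_3]$-basis $1,\zeta_9,\zeta_9^2$, the ideal $(1-\zeta_9)$ consists of the triples whose sum is divisible by $1-\zeta_3$. This is the classical model of $E_6^*$ with minimum $2$ and covering radius $1$ \cite[Ch.~4, \S8.3]{CS}. Hence $V(\varpi^{-1}\Z[\zeta_9])=1/3$.

Next, $\Z[\eta_1]=\Z\perp(\Z\eta_1+\Z\eta_2)$, where the second summand is hexagonal with minimum $2$, and $\varpi^{-1}=(\eta_1-\eta_2)/3$. So $\varpi^{-1}\Z[\eta_1]$ is the orthogonal sum of $\Z$ and a hexagonal lattice with minimum $2/3$, for which $V=2/9$.

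Now apply Lemma \ref{split} with $s=2$. In the imaginary case we get $V(I)=\frac n6\cdot\frac13$. In the real case we get $V(L)=\frac29+\frac{n-3}6\cdot\frac23$.
\end{proof}

\section{Averaging over a few representatives}

\subsection{Real fields}
Put
\[
(A_2,B_2)=(1.386,\tfrac98),\qquad (A_3,B_3)=(0.973,\tfrac23),\qquad (A_4,B_4)=(0.497,\tfrac25).
\]

\begin{lemma}\label{shift}
Let $K$ be real and $I\supset\Z$. Let $s$ be a positive integer and $k\in\{2,3,4\}$. If $y\in x+\frac{(k-1)s}2+I$, then
\[
\tfrac2n\log M_I(x)\le\log s^2-A_k+B_k\|y\|^2/s^2 .
\]
\end{lemma}

\begin{proof}
We average $\frac2n\log\N(y+st)$ over $k$ values of $t$, each with $y+st\in x+I$. For $k=2$ take $t=\pm\frac12$ with equal weights. For $k=3$ take $t=-1,0,1$ with weights $\frac14,\frac12,\frac14$. For $k=4$ take $t=-\frac32,-\frac12,\frac12,\frac32$ with weights $\frac16,\frac13,\frac13,\frac16$. The average is $\log s^2+\frac1n\sum_\sigma u_k((\sigma y/s)^2)$, where
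\begin{gather*}
u_2(X)=\log|X-\tfrac14|,\qquad u_3(X)=\tfrac12\log|X(X-1)|,\\
u_4(X)=\tfrac23\log|X-\tfrac14|+\tfrac13\log|X-\tfrac94|.
\end{gather*}
So it suffices to show that $u_k(X)-B_kX\le-A_k$ for $X\ge0$. The local maxima of the left side are as follows.
\[
\begin{array}{c|l|l}
k&X&\text{values}\\\hline
2&0,\ 41/36&-1.3862\ldots,\ -1.39\ldots\\
3&(5\mp\sqrt{13})/4&-0.9736\ldots,\ -0.98\ldots\\
4&0,\ (30\mp\sqrt{249})/12&-0.65\ldots,\ -0.4978\ldots,\ -0.52\ldots
\end{array}
\]
Each value is less than $-A_k$.
\end{proof}

\begin{corollary}\label{gain}
Let $K$ be real, $I\supset\Z$ and $V(I)\le V$. If $V\ge4$, then $M(I)^{2/n}\le0.76\,V$. If $12\le V\le15$ or $V\ge47$, then $M(I)^{2/n}\le0.7\,V$.
\end{corollary}

\begin{proof}
With $k=3$ and $u=2V/(3s^2)$, the lemma gives $M(I)^{2/n}\le\frac23e^{-0.973}(e^u/u)V$. If $V\ge4$, then $s=\lfloor\sqrt V\rfloor$ gives $u\in[\frac23,\frac32]$, and the factor in front of $V$ is below $0.753$. If $\frac97s^2\le V\le\frac74s^2$, then $u\in[\frac67,\frac76]$ and the factor is below $0.694$. This interval contains $[12,15]$ for $s=3$, and the intervals with $s\ge6$ cover $[47,\infty)$.
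\end{proof}

\subsection{Imaginary fields}

\begin{lemma}\label{tangent}
Let $k>1$, $c>0$ and $X_0\ge e\,c^{1/k}$. If $\|y\|^2\le X_0$, then
\[
\prod_\sigma(|\sigma y|^{2k}+c)^{1/(kn)}\le(X_0^k+c)^{1/k}.
\]
\end{lemma}

\begin{proof}
The increasing function $\phi(X)=\frac1k\log(X^k+c)$ is convex for $X^k\le(k-1)c$ and concave afterwards, and $X_0$ lies in the concave part. At $X=0$, the tangent at $X_0$ takes a value at least $\log X_0-1\ge\phi(0)$. So $\phi$ lies below this tangent on $[0,\infty)$. Average over $X=|\sigma y|^2$.
\end{proof}

\begin{lemma}\label{five}
Let $R=\Z[\zeta_5]$ and $R'=(1-\zeta_5)^{-1}R$. Let $f(x)$ and $f'(x)$ be the squared distances from $x\in R\otimes\R$ to $R$ and to $R'$. Then $4f(x)+f'(x)\le32/15$.
\end{lemma}

\begin{proof}
The lattice $R$ is similar to $A_4^*$. Its Delaunay simplices have squared circumradius $\frac12$. Modulo $R$, their centres are the points $c=\frac15\sum_i\rho(i)\zeta_5^i$, where $\rho$ is a permutation of $\Z/5\Z$ \cite[Ch.~4, \S6.6]{CS}. Let $x$ lie in the simplex with centre $c$, and put $d=\|x-c\|$. Averaging the squared distances to the vertices with the barycentric coordinates of $x$ gives $f(x)\le\frac12-d^2$.

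The five transpositions $(j\ \,j+1)$ represent the five nontrivial cosets of the affine group in $S_5$. Hence $\rho$ is affine, or it differs from an affine map by $+1$ at one point and by $-1$ at another. Affine maps give points of $R'$, because $\frac15\sum i\zeta_5^i=(\zeta_5-1)^{-1}$. So $f'(c)\le\|\frac15(1-\zeta_5)\|^2=\frac1{10}$, and
\[
4f(x)+f'(x)\le2-4d^2+(d+10^{-1/2})^2\le2+\tfrac43\cdot\tfrac1{10}.\qedhere
\]
\end{proof}

\section{Random rounding}

For a lattice $\Gamma\subset\R^k$ of covolume $1$, let $G(\Gamma)$ be the mean of $k^{-1}\mathrm{dist}(z,\Gamma)^2$ over $\R^k/\Gamma$. We extend $G$ to all lattices by scale invariance. Thus $G(\Z)=1/12$.

In this section $K_\R$ carries the norm $|x|=\sqrt n\,\|x\|$, for which $a\OO_K$ has covolume $\N(a)\sqrt D$. For an infinite place $v$, let $P_v$ be the projection onto $K_v$. Operator norms are also written $|\cdot|$.

We use Chatterjee's second order Poincar\'e inequality \cite[Theorem 2.2]{Ch} in the following form. Let $z$ be a Gaussian vector with covariance $\Sigma$, and let $f$ be a $C^2$ function with $|\nabla f|\le c_1$ and $|\nabla^2f|\le c_2$. Then the total variation distance from $f(z)$ to the normal law with the same mean and variance is at most
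\begin{equation}\label{chat}
2\sqrt5\,|\Sigma|^{3/2}c_1c_2/\mathrm{Var}f(z).
\end{equation}
The ordinary Poincar\'e inequality gives $\mathrm{Var}f(z)\le|\Sigma|c_1^2$.

\begin{proposition}\label{round}
Fix a lattice $\Gamma\subset\R^k$ of covolume $1$. Let $K$ run through a sequence of fields, all real or all imaginary, with $n\to\infty$. Suppose that for each $K$ we are given $I=a\OO_K$ and
\begin{enumerate}
\item[(i)] a lattice $\Lambda=\Lambda_0\perp\Gamma^J$ of rank $n+o(n)$, where $\Lambda_0$ has bounded rank and bounded covering radius;
\item[(ii)] a linear map $U:\Lambda\otimes\R\to K_\R$ with $UU^*=1$ and $U\Lambda\subset I$, whose restrictions $U_j$ to the $J$ copies of $\R^k$ satisfy $\sum_{v,j}|P_vU_j|^4=o(n)$.
\end{enumerate}
Then $M(I)^{2/n}\le\kappa\,G(\Gamma)+o(1)$.
\end{proposition}

\begin{proof}
Put $G=G(\Gamma)$. Fix $\eps>0$, let $\delta>0$ be small, and let $x\in K_\R$. We write $\eta$ for any quantity that tends to $0$, uniformly in $x$, when first $n\to\infty$ and then $\delta\to0$.

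\emph{Step 1: a small set of places.} Put each place into a set $S$ independently with probability $\delta$, and let $P=\sum_{v\in S}P_v$. Computing variances in the Hilbert--Schmidt norm gives
\[
\E\sum_j|U_j^*PU_j-\delta U_j^*U_j|^2\le2\sum_{v,j}|P_vU_j|^4=o(n).
\]
Also $U_j^*U_j\le1$ and $\sum_j\mathrm{tr}(1-U_j^*U_j)\le\mathrm{rank}\,\Lambda-n=o(n)$. So for large $n$ we can fix $S$ such that $\mathrm{rank}\,P\le2\delta n$, and $U_j^*PU_j\ge\delta/2$ for all but $o(n)$ indices $j$.

\emph{Step 2: a random representative.} Let $w$ be the image under $\delta^{-1}P$ of a standard Gaussian vector of $K_\R$, and put $z_j=U_j^*(x+w)$. For all but $o(n)$ indices, $z_j$ has covariance at least $1/(2\delta)$. Its density modulo $\Gamma$ is then uniformly $1+\eta$.

Let $\phi_0(z)$ be $z$ minus a nearest point of $\Gamma$. Rounding $U^*(x+w)$ to $\Lambda$ and applying $U$, we obtain
\[
y=\sum_jU_j\phi_0(z_j)+y_0-w\in x+I,\qquad |y_0|=O(1).
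\]
The periodic function $\phi_0$ is bounded and has mean zero. Choose a partial sum $\phi$ of its Fourier series such that $|\phi-\phi_0|^2$ has mean at most $k\eps^4$. The mean of $|\phi|^2$ is at most $kG$. Put $Y=\sum_jU_j(\phi(z_j)-\E\phi(z_j))$. Since $|U|=1$ and $kJ=n+o(n)$,
\[
\E\|Y\|^2\le G+\eta,\qquad \E\|y+w-Y\|\le\eps^2+\eta .
\]
The function $\ell(t)=\frac12\log(|t|^2+\eps^2)$ is $\eps^{-1}$-Lipschitz, and $\ell(t-t')\le\ell(t)+\log(1+|t'|/\eps)$. At most $2\delta n$ conjugates of $w$ are nonzero, and these have $\E|\sigma w|^2=\delta^{-2}$. Therefore
\begin{equation}\label{step2}
\frac1n\log M_I(x)\le\frac1n\sum_\sigma\E\,\ell(\sigma Y)+\eps+2\delta\log\Bigl(1+\frac1{\eps\delta}\Bigr)+\eta .
\end{equation}

\emph{Step 3: the conjugates are nearly Gaussian.} The Gaussian vector $(z_j)_j$ has covariance of norm at most $\delta^{-2}$. For a unit vector $u\in K_v$, view $\langle u,Y\rangle$ as a function of it. The gradient is bounded by a constant $C=C(\phi)$, since $\sum_j|U_j^*u|^2\le1$. So the variances are bounded for fixed $\delta$. The Hessian is block diagonal, of norm at most $C\max_j|P_vU_j|$. By (ii), this is uniformly $o(1)$ outside a set of $o(n)$ places.

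Let $Z_\sigma$ be the centred Gaussian variable in $K_v$ with the same covariance as $\sigma Y$. Outside the exceptional places,
\[
\E\,\ell(\sigma Y)=\E\,\ell(Z_\sigma)+o(1),
\]
uniformly in $x$ and $\sigma$. Indeed, it is enough to check this along sequences for which the covariances converge. Along such a sequence, \eqref{chat} applies to each linear form of positive limiting variance, and the other linear forms tend to $0$. Convergence in law follows by the Cram\'er--Wold theorem, and the bounded variances give uniform integrability. The exceptional places contribute $o(1)$ to \eqref{step2}.

Let $Z$ be a standard real or complex Gaussian variable, according to the type of $K$, with $\E|Z|^2=1$. The function $F(t)=\E\,\ell(\sqrt t\,Z)$ is concave and increasing, and $\E\,\ell(Z_\sigma)\le F(\E|\sigma Y|^2)$. In the complex case this holds because $\E\,\ell(Z_\sigma)$ is a symmetric concave function of the two eigenvalues of the covariance. Jensen's inequality and \eqref{step2} now give
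\[
\limsup_{n\to\infty}\tfrac1n\log M(I)\le F(G)+\eps .
\]
As $\eps\to0$, the right side tends to $\frac12\log(\kappa G)$, because $\E\log|Z|^2=\log\kappa$.
\end{proof}

\section{Good lattices in a cyclotomic tower}

In this section $p$ is fixed. Put $R=\Z[\zeta_p]$, $W=R\otimes\R$ and $d=p-1$, and rescale the norm of $W$ so that $R$ has covolume $1$. We identify $W[t]/(t^k)$ with $W^k$. For $g\in1+tW[[t]]$, let
\[
\Gamma_k(g)=g\cdot R[t]/(t^k)\subset W^k .
\]
Multiplication by $g$ is unipotent and triangular. Hence a product of fundamental domains of $\Gamma_k(g)$ and $\Gamma_{k'}(g)$ is a fundamental domain of $\Gamma_{k+k'}(g)$. In particular $\Gamma_k(g)$ has covolume $1$, and $V(\Gamma_k(g))\le kV(R)$.

\begin{lemma}\label{toeplitz}
For every $\eps>0$ there are $k$ and $g$ with $G(\Gamma_k(g))<\frac1{2\pi e}+\eps$.
\end{lemma}

\begin{proof}
Choose the coefficients $g_1,\dots,g_{k-1}$ independently and uniformly in a fundamental domain of $R$. Let $v\in R[t]/(t^k)$ have lowest term $ct^j$, with $c\ne0$. The coefficient of $t^{j+i}$ in $gv$ is $v_{j+i}+cg_i$, plus terms involving only earlier coefficients of $v$ and $g$. Moreover $cg_i$ is uniform modulo $R$. Summing over $v_{j+i}$ and averaging over $g_i$, for decreasing $i$, gives
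\begin{equation}\label{mean}
\E\sum_{0\ne w\in\Gamma_k(g)}\Psi(w)=\sum_{j=0}^{k-1}\ \sum_{0\ne c\in R}\ \int_{W^{k-1-j}}\Psi(0,\dots,0,c,u)\,du
\end{equation}
for every measurable $\Psi\ge0$.

Take $k=1+lm$ and $X=X_0\times B^l$. Here $B\subset W^m$ is the centred ball of volume $2$, and $X_0$ is the Voronoi cell of $AR$ for a large integer $A$. Let $\rho$ be the uniform probability density on $X$, and let $\rho_j$ be its marginal on the coefficients of $1,\dots,t^j$. The function $Z(x)=\sum_{w\in\Gamma_k(g)}\rho(x+w)$ has mean $1$ on $W^k/\Gamma_k(g)$. By \eqref{mean},
\[
\E\int Z^2=\frac1{\mathrm{vol}\,X}+\sum_{j=0}^{k-1}\sum_{c\ne0}\int\rho_j(y)\rho_j(y+ct^j)\,dy .
\]
The term $j=0$ is at most $1$, since $\sum_{c\in R}\rho_0(y+c)=1$ almost everywhere. For $j\ge1$ we have $\rho_j=O_m(A^{-d}2^{-j/m})$, and only $O_m(1)$ values of $c$ contribute. Hence some $g$ satisfies $\int(Z-1)^2=O_m(A^{-d})$, uniformly in $l$.

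For this $g$, the set $X$ covers the torus up to measure $O_m(A^{-d})$. Using the bound $kV(R)$ on the uncovered part, we get
\[
G(\Gamma_k(g))\le\frac{\mathrm{radius}(B)^2}{md}+O(A^2/k)+O_m(A^{-d}).
\]
The first term tends to $1/(2\pi e)$ as $m\to\infty$. Choose $m$, then $A$, then $l$ large.
\end{proof}

Let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-th roots of unity. An element $\lambda\in\mu$ acts on each $E_s$ by the automorphism $\sigma_\lambda$ that raises $\zeta_{p^s}$ to the power $\lambda$.

\begin{proposition}\label{twist}
For every $\eps>0$ there are $s$ and a $\mu$-invariant $a\in(E_s)_\R^\times$ with $G(a\OO_{E_s})<\frac1{2\pi e}+\eps$.
\end{proposition}

\begin{proof}
Take $k$ and $g$ from Lemma \ref{toeplitz}. Let $c\in tW[t]$ be the polynomial of degree less than $k$ with $\exp c\equiv g\pmod{t^k}$. Let $0<\delta<1$. The implied constants below depend only on $p$, $k$ and $c$.

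For integers $m$ and $s\ge1$, put $Q=p^{s-1}$, and let $m_\lambda$ be the absolutely least residue of $\lambda m$ modulo $p^s$. We can choose $m$ and $s$ such that
\[
m_1>0,\qquad k|m_\lambda|<\delta Q\ \ (\lambda\in\mu),\qquad |m_\lambda|>km_1\ \ (\lambda\ne\pm1).
\]
Indeed, the characters $\alpha\mapsto m\alpha/p^s \bmod 1$ of the free abelian group $\Z[\mu]\subset\Z_p$ form a group that separates points. They are therefore dense in the dual torus. Our conditions define an open subset of this torus. It is nonempty because each $\lambda\ne\pm1$ is irrational, so that a real linear form on $\Z[\mu]$ can be much smaller at $1$ than at all these $\lambda$.

Put $\xi=\zeta_{p^s}$ and
\[
f(t)=\sum_if_it^i=\exp\sum_{m_\lambda>0}(\sigma_\lambda c)(t^{m_\lambda}),\qquad b=f(\xi),
\]
where $\sigma_\lambda$ acts on the coefficients of $c$. Then $\sum|f_i|=O(1)$, the same holds for $1/f$, and $\sum i|f_i|=O(\delta Q)$. The element
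\[
b\bar b=\exp\sum_{\lambda\in\mu}\sigma_\lambda\bigl(c(\xi^{m_1})\bigr)
\]
is $\mu$-invariant. Its norm is $1$, since $\Tr_{E_s/E_1}\xi^i=0$ for $0<i<Q$. Let $a=(b\bar b)^{1/2}$. Then $a\OO_{E_s}$ is isometric to $b\OO_{E_s}$, which has covolume $1$ in $\bigoplus_{0\le i<Q}W\xi^i=W^Q$.

We have $f(t)\equiv g(t^{m_1})\pmod{t^{km_1}}$, so $\Gamma_{km_1}(f)$ is an orthogonal sum of $m_1$ copies of $\Gamma_k(g)$. Thus $\Gamma_Q(f)$ has a fundamental domain that is a product of Voronoi cells of $\Gamma_k(g)$ and of fewer than $\delta Q$ Voronoi cells of $R$. Let the polynomial $y$ be uniform in this domain. Its coefficients are $O(1)$, and
\[
\E|y|^2\le Qd\,\bigl(G(\Gamma_k(g))+O(\delta)\bigr).
\]
Let $u$ be the truncation of $y/f$ to degree less than $Q$. Its coefficients are $O(1)$, and $bu(\xi)$ is uniform in a fundamental domain of $b\OO_{E_s}$. Finally,
\[
|bu(\xi)-y(\xi)|=\Bigl|\sum_if_i\xi^i\sum_{j\ge Q-i}u_j\xi^j\Bigr|=O\Bigl(\sum_i|f_i|\sqrt i\Bigr)=O(\sqrt{\delta Q}).
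\]
Hence $G(b\OO_{E_s})\le G(\Gamma_k(g))+O(\sqrt\delta)$. Take $\delta$ small.
\end{proof}

\section{Proofs of the main bounds}

In a field of conductor $9$ there is an integer $\lambda$ with $\N(\lambda)=3$, and $x=1/\lambda$ shows that $M(K)\ge1/3$. The discriminants are $3^4$ and $3^9$, so in both cases the bound of Theorem \ref{T1} reads $M(K)\le1/3$. It remains to prove the upper bounds, and their strictness for $q>9$.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
For $q=9$, the value $M(K)=1/3$ is due to Davenport \cite{Da}; see also \cite{Le}. Let $q>9$. If $p\ge5$, put $I=\OO_K$ and $T=\Delta/9$. If $p=3$, put $I=\varpi^{-1}\OO_K$ and
\[
T=3^{-2/3}\Delta/9=n\,3^{-13/6-1/(2n)}.
\]
By \eqref{basic}, we must show that $M(I)^{2/n}<T$. Corollary \ref{gain}, with \eqref{BM} and Lemma \ref{three}, settles the following cases.
\begin{itemize}
\item Let $p\ge7$ and $(q,h)\ne(49,6)$. Then $\beta\le2/p$, and $\beta\le4/21$ if $p=7$. So $V_K/\Delta<0.141$. Also $V_K\ge4$, and $0.76\cdot0.141<1/9$.
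\item Let $p=5$ and $r\ge3$. Then $\beta\le7/25$, so $V_K/\Delta<0.157$. Either $12\le V_K\le15$ or $V_K\ge62$, and $0.7\cdot0.157<1/9$.
\item Let $p=3$ and $n\ge81$. Then $V(I)=(4n+5)/36$ lies between $4$ and $1.23\,T$, and $0.76\cdot1.23<1$.
\end{itemize}

Five fields remain. For them we apply Lemma \ref{shift} to a shortest $y$. For $(q,h)=(25,4)$ and $(27,2)$ we use the splitting $I=\Z\perp L$, where $V(L)\le2$ and $V(L)=8/9$ respectively (Lemmas \ref{split} and \ref{three}). Let $\tau$ be the distance from $\Tr(x)/n$ to $\Z$. The component of $y$ along $1$ then has length $\tau$ if $k$ is odd, and $\frac12-\tau$ if $k$ is even.
\[
\begin{array}{c|c|c|c|c|r|r}
(q,h)&\text{case}&k&s&\|y\|^2\le&\frac2n\log M_I(x)\le&\log T>\\\hline
(49,6)&&3&2&17/4&1.122&1.138\\
(25,2)&&4&1&49/20&0.483&0.538\\
(81,2)&&4&1&113/36&0.759&0.895\\
(25,4)&\tau\le1/8&3&1&2+1/64&0.371&0.377\\
(25,4)&\tau\ge1/8&4&1&2+9/64&0.360&0.377\\
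(27,2)&\tau\le1/4&3&1&8/9+1/16&-0.338&-0.245\\
(27,2)&\tau\ge1/4&2&1&8/9+1/16&-0.315&-0.245
\end{array}
\]
Every row gives the required strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
We must compare $\omega(K)^2$ with $3^{-11/6}=0.13343\ldots$.

\emph{The case $p\ge7$, $(q,h)\ne(49,3)$.} Here $\omega(K)^2\le V_K/\Delta$ suffices. If $p\ge11$, then $h\le(p-1)/2$, so $\beta\le3/(2p)$ and $V_K/\Delta<0.127$. If $(q,h)=(343,3)$, then $V_K/\Delta=0.13308\ldots$. In the other cases with $p=7$ we have $\beta\le\frac16(1+\frac2{343})$, so $V_K/\Delta<0.133$.

\emph{The case $(q,h)=(49,3)$.} Here $\OO_{K_1}=\Z[\theta]$ with $\theta=(1+\sqrt{-7})/2$, and $V(\frac12\Z[\theta])=1/7$. By Lemma \ref{split}, the orthogonal complement of $\Z[\theta]$ in $\OO_K$ has $V\le4$. So every $x\in K_\R$ is congruent modulo $\OO_K$ to some $y+c$, with $\|y\|^2\le29/7$ and $2c\in\{0,1,\theta,\bar\theta\}$.

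There is a symmetric random variable $t\in c+\Z[\theta]$ with $\E\,t^2=0$ and $\E|t|^4\le1$. For $c=0$ take $t=0$. For $2c=1$ take $2t=\pm1,\pm\sqrt{-7}$ with probabilities $\frac78,\frac18$. For $2c=\theta$ take $2t=\pm\theta,\pm\theta^2,\pm\theta^3$ with probabilities $\frac48,\frac38,\frac18$, and use $\theta^4+3\theta^2+4=0$. The last case is the conjugate of this one. For every complex $z$,
\[
\E\log|z+t|^2=\E\log|z^2-t^2|\le\tfrac12\log\E|z^2-t^2|^2\le\tfrac12\log(|z|^4+1).
\]
Lemma \ref{tangent} with $k=2$ now gives $\omega(K)^2\le((29/7)^2+1)^{1/2}\,7^{-25/14}<0.133$.

\emph{The case $p=5$.} Here $h=1$. Put $m=q/5$ and $\zeta_5=\zeta^m$, so that $\Delta=5^{3/4}m$. We use the notation of Lemma \ref{five}. The ring $\OO_K$ is the orthogonal sum of the $R\zeta^j$ for $0\le j<m$. Write $x=\sum x_j\zeta^j$ accordingly.

Suppose that $r\ge3$. The ideal $I=(1-\zeta)^{-1}\OO_K$ contains $\rho\sum_j\zeta^j$, where $\rho=(1-\zeta_5)^{-1}$. The least of the five numbers $f(x_j+i\rho)$, $0\le i\le4$, is $f'(x_j)$. Lemma \ref{five}, applied at the point giving the largest, shows that their sum is at most $32/15$. Averaging over $i$ gives $V(I)\le32m/75$. Since $n\ge100$,
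\[
\omega(K)^2\le\tfrac{32}{75}\,5^{2/n-3/4}<0.133 .
\]

Suppose that $r=2$, and choose $j$ with $f(x_j)$ maximal. Round $x_j$ to $R'$ and the other four coordinates to $R$. This gives $x\equiv y+t\pmod{\OO_K}$, where $\|y\|^2\le32/15$ and $t\in R'\zeta^j$. The nonzero classes of $R'/R$ are represented by the $(1-\zeta_5^i)^{-1}$, so we may assume that $|\sigma t|^5\le(2\sin\frac\pi5)^{-5}<\frac12$ for all $\sigma$. The five points $y+\zeta_5^it$ lie in $x+\OO_K$, and their product is $y^5+t^5$. Lemma \ref{tangent} with $k=5/2$ gives
\[
\omega(K)^2\le\bigl((32/15)^{5/2}+\tfrac12\bigr)^{2/5}\,5^{-7/4}<0.133 .
\]

\emph{The case $p=3$.} Here $\Delta=\sqrt3\,n/2$. For $I=\varpi^{-1}\OO_K$, Lemma \ref{three} and \eqref{basic} give $\omega(K)^2\le3^{-11/6}$.

Suppose that equality holds with $r\ge3$. The function $M_I$ is periodic and upper semicontinuous, so $M_I(x)^{2/n}=V(I)$ for some $x$. Then $x$ is a deep hole of $I$. By the equality case of the inequality of the means, every shortest $y\in x+I$ satisfies $y\bar y=V(I)$. In each orthogonal summand $\varpi^{-1}\Z[\zeta_9]\zeta^j$, the component of $x$ has at least two nearest lattice points. Hence there are shortest vectors $y$, $y+u$, $y+v\zeta$ and $y+u+v\zeta$ with $u,v\in\Q(\zeta_9)^\times$. The four resulting equations give $u\bar v\bar\zeta+\bar uv\zeta=0$. So $\zeta^2\in\Q(\zeta_9)$, which is false.
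\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(b) We may assume that $h$ is constant. Take $s$ and $a$ from Proposition \ref{twist}. For $r\ge s$ we have $a\in(K_s)_\R$. By Lemma \ref{split}, $a\OO_K$ is the orthogonal sum of $a\OO_{K_s}$ and the lattices $T_j(a\OO_{E_s})$. Multiply $a$ by a scalar so that the latter have covolume $1$ for $|\cdot|$. Up to isometry, the summands are then independent of $r$. In particular the covolume $\N(a)\sqrt D$ is constant, so $\N(a)^{2/n}\Delta\to1$.

Apply Proposition \ref{round} with $U$ the identity. We have $|\sigma T_jx|=O(\|x\|)$ and $|T_jx|=\sqrt{nh}\,\|x\|$, so $|P_vU_j|=O(n^{-1/2})$ and (ii) holds. By \eqref{basic}, $\limsup\omega(K)^2\le\kappa(\frac1{2\pi e}+\eps)$ for every $\eps>0$.

(a) Since $2\pi e>12$, part (b) and passage to subsequences let us assume that $p\to\infty$ and that all the fields have the same type. Take an orthonormal basis $(b_X)$ indexed by the $H$-orbits $X$ in $\Z/q\Z$. Let $\Lambda$ be spanned by $h^{-1/2}b_{\{0\}}$ and the other $b_X$. Its rank is $1+(q-1)/h=n+o(n)$. Put $\Gamma=\Z$, $I=q^{-1/2}\OO_K$ and
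\[
Ub_{\{0\}}=(h/q)^{1/2},\qquad Ub_X=q^{-1/2}\sum_{i\in X}\zeta^i\quad(X\ne\{0\}).
\]
Then $U\Lambda\subset I$. Orthogonality of the additive characters gives $UU^*=1$ and
\[
\sum_{v,j}|P_vU_j|^4\le\frac{2n}{hq^2}\sum_{i\bmod q}\Bigl|\sum_{\lambda\in H}\zeta^{i\lambda}\Bigr|^4=\frac{2n\,\mathcal E}{hq},
\]
where $\mathcal E$ counts the solutions of $\lambda_1+\lambda_2\equiv\lambda_3+\lambda_4\pmod q$ in $H$.

The trivial bound $\mathcal E\le h^3$ shows that $\mathcal E=o(hq)$ if $r\ge3$, or if $r=1$ and $h=o(\sqrt p)$. If $r=2$, then $H$ consists of $p$-th powers modulo $p^2$. Heath-Brown and Konyagin \cite{HK} proved that the congruence has $O(p^{5/2})$ solutions in such powers. Taking a geometric mean with the trivial bound gives $\mathcal E=O(hp^{5/3})=o(hq)$.

So Proposition \ref{round} applies. Since $\Delta/q=p^{-\beta}\to1$ in all these cases, \eqref{basic} gives $\omega(K)^2\le\kappa/12+o(1)$.
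\end{proof}

\section{Real fields of prime conductor}

In this section $K$ is real and $r=1$, so that $D=p^{n-1}$.

\subsection{Large degree}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
The semicircle law $\nu$ on $[-\sqrt2,\sqrt2]$ satisfies
\[
\int\log|u-t|\,d\nu(t)\le\tfrac12(u^2-1-\log2)\qquad(u\in\R),
\]
see \cite[Ch.~IV]{ST}. Its density is bounded. Hence, given $\eps>0$, there is $\delta>0$ such that replacing $|u-t|$ by $|u-t|+\delta$ increases the integral by at most $\eps$, for all $u$.

Let $x\in K$ and $\rho=\sqrt{(p+1)/12}$. By \eqref{BM} there is $y\in x+\OO_K$ with $\|y\|\le\rho$. Summing the inequality over $u=\sigma y/\rho$, we find a real $t_0$ with
\[
\prod_\sigma(|\sigma y-t_0|+\delta\rho)\le Y:=(e^\eps\rho/\sqrt2)^n .
\]
Let $P(t)=\prod_\sigma(t-\sigma y)$, and let $J$ be the component of $\{t\in\R:|P(t)|\le Y\}$ containing $t_0$. Its length is at least $2\delta\rho$, which exceeds $1$ for large $n$ because $p>n$. It contains a root of $P$, because $\log|P|$ is strictly concave on any interval without roots.

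Markov's inequality for polynomials gives $|P'|\le n^2Y/(\delta\rho)$ on $J$. Some integer $t\in J$ is within distance $1$ of the root, and so
\[
\N(y-t)\le\delta^{-1}n^2(e^\eps/\sqrt2)^n\rho^{n-1}.
\]
Dividing by $\sqrt D$, we get $\limsup\omega(K)\le e^\eps/\sqrt{24}$.
\end{proof}

\subsection{Fixed degree}
We need two results on the action of the diagonal group on the space of unimodular lattices in $\R^d$.

Shah \cite[\S1]{Shah} proved the following. Let $\psi$ be an analytic curve in $\mathrm{SL}_d(\R)$, defined on a compact interval, whose first row is not contained in a proper subspace. Then the translates of $\psi(t)\Z^d$ by $\mathrm{diag}(e^{(d-1)s},e^{-s},\dots,e^{-s})$ become equidistributed as $s\to\infty$. Applying this to subintervals and using Lebesgue's density theorem, we see that $\psi(t)\Z^d$ has a dense orbit for almost every $t$.

Shapira \cite[\S4]{Shap} proved that if $d\ge3$ and $L$ has a dense orbit, then $\inf|w_1\cdots w_d|=0$ on every translate of $L$.

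\begin{proof}[Proof of Theorem \ref{T3}(b)]
\emph{The lattice.} Choose a prime $\mathfrak p$ of $\Q(\zeta_n)$ above $p$, with $n$-th power residue character $\chi$. Let $g=g(\mathfrak p)=(g_a)_{0<a<n}$ be the vector of normalised Gauss sums $g_a=p^{-1/2}\sum_i\chi^a(i)\zeta^i$. Then $|g_a|=1$ and $g_{n-a}=\bar g_a$. The Gaussian periods of $K$ are
\[
\xi_j=\frac1n\Bigl(-1+\sqrt p\sum_ag_a\zeta_n^{-aj}\Bigr),\qquad j\in\Z/n\Z,
\]
and $1,\xi_1,\dots,\xi_{n-1}$ is a basis of $\OO_K$. Number the embeddings so that $\sigma_i\xi_j=\xi_{i+j}$. The map
\[
\Pi(y)=p^{-1/2}(\sigma_iy-\sigma_0y)_{0<i<n}
\]
has kernel $\R$ and sends $\OO_K$ onto $\Phi(g)\Z^{n-1}$, where
\[
\Phi(z)_{ij}=\frac1n\sum_{a=1}^{n-1}(\zeta_n^{-ai}-1)\,z_a\,\zeta_n^{-aj}\qquad(0<i,j<n).
\]
The matrices $(\zeta_n^{-ai}-1)$ and $(\zeta_n^{-aj})$ have determinants of absolute value $n^{n/2}$ and $n^{n/2-1}$. So if $|z_a|=1$ and $z_{n-a}=\bar z_a$, then $\Phi(z)$ is real with determinant $\pm1$.

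\emph{Distribution of $g$.} For $c\in(\Z/n\Z)^\times$, let $\theta_c=(\{ac/n\}-\frac12)_{0<a<n}$, where the braces denote fractional parts. Let $T\subset(S^1)^{n-1}$ be the connected subtorus whose Lie algebra is spanned by these rational vectors.

By Weil \cite{We}, the maps $\mathfrak p\mapsto g_a^{2n}$ are Hecke characters of $\Q(\zeta_n)$, with infinity types given by Stickelberger's theorem. Explicitly, on principal ideals $(\alpha)$ with $\alpha\equiv1\pmod{n^2}$, the vector $g^{2n}$ equals $\exp(2ni\sum_c\arg(\alpha_c)\theta_c)$, where the $\alpha_c$ are the suitably indexed conjugates of $\alpha$. Let $l$ be $2n$ times the ray class number modulo $n^2$. Then $g^l$ takes its values in $T$. Its composite with any nontrivial character of $T$ is a Hecke character of nontrivial angular type. By Hecke's theorem \cite[Ch.~XV]{La}, the points $g(\mathfrak p)^l$ are equidistributed in $T$.

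The primes $\mathfrak p$ under consideration have positive density. For them, $g$ lies in
\[
T'=\{z:\ z^l\in T,\ z_{n-a}=\bar z_a\text{ for all }a\},
\]
which is a finite union of cosets of $T$. Hence the upper density of the $\mathfrak p$ with $g$ in a given closed subset of $T'$ is at most a constant times the Haar measure of that subset.

\emph{Conclusion.} For $z\in T'$ consider the curve $t\mapsto\Phi(z\exp(it\theta_1))$, after changing the sign of a column if necessary. The coordinates of $\theta_1$ are distinct, and $\zeta_n^{-a}\ne1$. So the first row of the curve is not contained in a proper subspace. By Shah's theorem and Fubini's theorem, $\Phi(z)\Z^{n-1}$ has a dense orbit for almost every $z\in T'$.

Let $\Omega_C$ be the set of $z\in T'$ such that every translate of $\Phi(z)\Z^{n-1}$ contains a vector $w$ with $|w_1\cdots w_{n-1}|<\eps$ and $\max|w_i|<C$. The space of translates is compact. Therefore $\Omega_C$ is open and, by Shapira's theorem with $d=n-1\ge3$, the increasing union of the $\Omega_C$ has full measure. So the upper density of the $p$ with $g\notin\Omega_C$ tends to $0$ as $C\to\infty$.

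Suppose that $g\in\Omega_C$, and let $x\in K$. Choose $y\in x+\OO_K$ such that $w=\Pi(y)$ is as above. Subtract a rational integer so that $|\sigma_0y|\le\frac12$. Then
\[
\N(y)\le\tfrac12\prod_{i=1}^{n-1}\bigl(\sqrt p\,|w_i|+\tfrac12\bigr)\le\eps\sqrt D
\]
as soon as $p$ is large in terms of $n$, $C$ and $\eps$.
\end{proof}

\subsection{An open question}
The constants of Theorem \ref{T1} are optimal, but we do not claim this for Theorems \ref{T2} and \ref{T3}(a). In view of Theorem \ref{T3}(b), it is natural to ask whether $\omega(K)\to0$ as $n\to\infty$ among the fields with $r\ge2$. We have neither proved nor disproved this.

\begin{thebibliography}{99}
\bibitem{B} E. Bayer-Fluckiger, \emph{Upper bounds for Euclidean minima of algebraic number fields}, J. Number Theory 121 (2006), 305--323.
\bibitem{BBJ} E. Bayer-Fluckiger, M. Borello, P. Jossen, \emph{Inhomogeneous minima of mixed signature lattices}, J. Number Theory 167 (2016), 88--103.
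\bibitem{BM1} E. Bayer-Fluckiger, P. Maciak, \emph{Upper bounds for the Euclidean minima of abelian fields of odd prime power conductor}, Math. Ann. 357 (2013); arXiv:1310.6057.
\bibitem{BM2} E. Bayer-Fluckiger, P. Maciak, \emph{Upper bounds for the Euclidean minima of abelian fields}, J. Th\'eor. Nombres Bordeaux 27 (2015); arXiv:1311.5163.
\bibitem{BN} E. Bayer-Fluckiger, G. Nebe, \emph{On the Euclidean minimum of some real number fields}, J. Th\'eor. Nombres Bordeaux 17 (2005), 437--454.
\bibitem{Ch} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields 143 (2009), 1--40.
\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.
\bibitem{Da} H. Davenport, \emph{On the product of three non-homogeneous linear forms}, Proc. Cambridge Philos. Soc. 43 (1947), 137--152.
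\bibitem{DSS} A. Dubickas, M. Sha, I. E. Shparlinski, \emph{Euclidean minima of algebraic number fields}, arXiv:2307.10880.
\bibitem{HW} G. H. Hardy, E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford, 1979.
\bibitem{HK} D. R. Heath-Brown, S. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. 51 (2000), 221--235.
\bibitem{KR} L. Kathuria, M. Raka, \emph{On conjectures of Minkowski and Woods for $n=10$}, Proc. Indian Acad. Sci. Math. Sci. 132 (2022).
\bibitem{La} S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer, 1994.
\bibitem{Le} F. Lemmermeyer, \emph{The Euclidean algorithm in algebraic number fields}, Expo. Math. 13 (1995), 385--416.
\bibitem{Len} H. W. Lenstra, Jr., \emph{Euclid's algorithm in cyclotomic fields}, J. London Math. Soc. (2) 10 (1975), 457--465.
\bibitem{Lez} P. Lezowski, \emph{Computation of the Euclidean minimum of algebraic number fields}, Math. Comp. 83 (2014), 1397--1426.
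\bibitem{Mc} C. T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. 18 (2005), 711--734.
\bibitem{ST} E. B. Saff, V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Shah} N. A. Shah, \emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, Invent. Math. 177 (2009), 509--532; arXiv:0802.3278.
\bibitem{SSF} O. Shalvi, N. Sommer, M. Feder, \emph{Signal codes: convolutional lattice codes}, IEEE Trans. Inform. Theory 57 (2011), 5203--5226.
\bibitem{Shap} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011), 543--557; arXiv:0810.4289.
\bibitem{We} A. Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. 73 (1952), 487--495.
\bibitem{Z} R. Zamir, \emph{Lattice Coding for Signals and Networks}, Cambridge University Press, 2014.
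\end{thebibliography}

\end{document}
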